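# On the Global Dynamics of Point Charges in Bopp–Landé–Thomas–Podolsky Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ self-interacting point charges coupled to the fourth-order field equations of Bopp, Landé, Thomas and Podolsky. Their initial value problem is known to be well-posed locally in time. We prove that it has a global solution for all charges and all non-zero bare masses, with no smallness condition on the data. Without an incoming field the momenta grow at most linearly. The solution is unique, also across collisions, until two charges have the same position and the same velocity. Identical charges of negative bare mass cannot reach such a state, so their dynamics is globally well-posed. Finally, we show that linear growth occurs: four charges of *positive* bare masses can run away without any incoming radiation.

## 1 Introduction

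Bopp–Landé–Thomas–Podolsky electrodynamics (BLTP) is a local, Lorentz and gauge invariant theory in which a point charge has finite self-energy [3, 12, 14]. In Gaussian units with speed of light one, its field equations are

$$
(1+\kappa^{-2}\Box)\,\partial_\mu F^{\mu\nu}=4\pi j^\nu,\qquad F^{\mu\nu}=\partial^\mu A^\nu-\partial^\nu A^\mu ,\tag{1}
$$

with a constant $\kappa>0$. The theory needs neither an extended charge nor an infinite renormalization. However, $F$ is the difference of a Maxwell field and a massive field, and the latter carries negative energy. Energy conservation therefore gives no evident control of the motion.

Let $\langle\cdot,\cdot\rangle$ be the Minkowski product of signature $(+,-,-,-)$. The retarded potential of a charge $e_j$ with world line $z_j$ is

$$
A_j(x)=e_j\int_{-\infty}^{s_{\rm ret}}G(\langle R,R\rangle)\,\dot z_j(s)\,ds,\qquad R=x-z_j(s),\qquad G(\sigma)=\frac{\kappa J_1(\kappa\sqrt\sigma)}{\sqrt\sigma},
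$$

where $J_1$ is the Bessel function. The corresponding field is

$$
F_j(x)=e_jG(0)\left.\frac{R\wedge\dot z_j}{\langle R,\dot z_j\rangle}\right|_{\rm ret}+2e_j\int_{-\infty}^{s_{\rm ret}}G'(\langle R,R\rangle)\,R\wedge\dot z_j\,ds .\tag{2}
$$

We call the two terms the *front* and the *tail*. The front is bounded but discontinuous at the world line. Only the tail acts on the charge itself. With bare masses $m_i\ne0$, four-velocities $u_i$ and an incoming or external field $F^0$, the equations of motion are

$$
m_i\,du_i^\mu=e_i\Big(F^0+F_i^{\rm tail}+\sum_{j\ne i}F_j\Big)^{\mu}{}_{\nu}\,dz_i^\nu,\qquad 1\le i\le N.\tag{3}
$$

The self-force in (3) goes back to [12, 15, 8]. Baza, DeLeon, Harb, Hoang and Radosz [2] derived (3), with $F^0=0$, from local conservation of energy and momentum for smooth non-intersecting world lines. We take (3) as the definition of the dynamics and ask two questions: *Do solutions exist for all times? Can charges of positive bare mass accelerate themselves without bound?*

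The closest earlier work is the following. Kiessling and Tahvildar-Zadeh formulated the joint initial value problem for charges and field, with the force defined by momentum balance, and obtained local well-posedness; see the accounts in [10, 11, 6]. Their solution is global unless, in finite time, a charge reaches the speed of light, an acceleration becomes infinite, or two charges meet [6, §2.3]. These alternatives are left open there. Global existence for a single charge in an external force was shown in [2]. The question of runaway solutions is raised in [13, §4.3]. Zayats [15] computed the self-force on a uniformly accelerated charge. It opposes the acceleration, so it can sustain such a motion only if the bare mass is negative. The self-accelerating Maxwell dipole of Cornish [4] needs a rigid constraint between its charges.

We answer both questions affirmatively for (3). Several tools come from earlier work:

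- The Lorentzian distance is used as integration variable in (2) by Gratus, Perlick and Tucker [8].
- Bauer, Deckert and Dürr [1] apply Schauder's theorem to rigid Wheeler–Feynman charges, with a map whose range is bounded because charges are slower than light. We use the same device, for which point charges require the estimate of Lemma 3.2.
- Uniqueness for state-dependent delays in a Lipschitz class goes back to Driver [5], and our treatment of the discontinuous force follows Filippov [7].
- Section 4.5 uses the Lyapunov–Perron method; see e.g. [9].

## 2 Setup and Results

We write $z_i(t)=(t,q_i(t))$, $v_i=\dot q_i$ and $p_i=m_iv_i/\sqrt{1-|v_i|^2}$.

**Definition 2.1 (Initial Data).** Initial data consist of:

1. histories $q_i\in C^1((-\infty,0],\mathbb R^3)$ whose velocities are Lipschitz continuous and satisfy $|v_i|\le\bar v$ for some $\bar v<1$;
2. a locally Lipschitz field $F^0=(E^0,B^0)$ on $\mathbb R^4$.

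The histories need not solve any equation. They encode the initial positions and velocities and, through (2), the initial field. Uniformly moving histories together with a source-free $F^0$ give the type of data used in [11].

For an event $(t,x)$ and $\sigma\ge0$, define $s\le t$ and a vector $w$ with $|w|\le1$ by

$$
t-s=\sqrt{\sigma+|x-q_j(s)|^2},\qquad w=\frac{x-q_j(s)}{t-s}.\tag{4}
$$

The vector $w$ is undefined only if $\sigma=0$ and $x=q_j(t)$. On a unit charge of velocity $v$, the bivector $R\wedge\dot z_j/\langle R,\dot z_j\rangle$ exerts the Lorentz force

$$
f_j^\sigma(t,x,v):=f(w,v,v_j(s)),\qquad f(w,v,v'):=\frac{(1-v\cdot v')\,w-(1-w\cdot v)\,v'}{1-w\cdot v'} .
$$

Put $f^\sigma_{ij}(t):=f_j^\sigma(t,q_i(t),v_i(t))$. We substitute $\sigma=\langle R,R\rangle$ in (2), so that $d\sigma=-2\langle R,\dot z_j\rangle\,ds$. Then (3) becomes

$$
\dot p_i=e_i(E^0+v_i\times B^0)+G(0)\sum_{j\ne i}e_ie_j\,g_{ij}+\sum_{j=1}^Ne_ie_j\int_0^\infty f_{ij}^\sigma\,G'(\sigma)\,d\sigma,\tag{5}
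$$

where $g_{ij}=f^0_{ij}$ whenever $q_i\ne q_j$. We have $G(0)=\kappa^2/2$ and $G'(\sigma)=-\kappa^2J_2(\kappa\sqrt\sigma)/(2\sigma)$. Hence

$$
|G'(\sigma)|\le C(1+\sigma)^{-5/4},\qquad \|G\|:=G(0)+\int_0^\infty|G'|\,d\sigma<\infty .\tag{6}
$$

A time at which $q_i=q_j$ for some $i\ne j$ is a *collision*. If also $v_i=v_j$, it is a *contact*. For each pair, collisions that are not contacts are isolated, so the value of $g_{ij}$ there is irrelevant. Contacts may persist. To treat them, define

$$
N_v(x):=\sqrt{(1-|v|^2)|x|^2+(v\cdot x)^2},\qquad K(v):=\{g:\ g\cdot x\le N_v(x)\text{ for all }x\in\mathbb R^3\}.
$$

The set $K(v)$ consists of the forces of magnitude at most one in the rest frame of $v$. It lies in the unit ball.

**Definition 2.2 (Solutions).** A solution on $[0,T)$ is a $C^1$ continuation of the histories whose momenta are locally Lipschitz and satisfy (5) almost everywhere. At contacts of $i$ and $j$, the functions $g_{ij}$ are required to be measurable with $g_{ij}=-g_{ji}\in K(v_i)$.

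In the absence of collisions these are classical solutions. In all cases the field is recovered from (2).

**Theorem 2.3 (Global Existence).** *Let $N\ge1$, $e_i\in\mathbb R$ and $m_i\ne0$. For all initial data there is a solution on $[0,\infty)$. Every solution on any interval $[0,T)$ satisfies $|p_i(t)-p_i(0)|\le P_i(t)$, where*

$$
P_i(t):=\frac{8\|G\|\,|e_i|\sum_j|e_j|}{\sqrt{1-\bar v}}\;t+|e_i|\int_0^t\sup_{|x-q_i(0)|\le r}\big(|E^0|+|B^0|\big)(r,x)\,dr.\tag{7}
$$

*In particular, on bounded time intervals the speeds stay away from one and the accelerations stay bounded.*

Thus two of the three alternatives above never occur, and the third does not end the motion.

**Theorem 2.4 (Uniqueness up to the First Contact).** *If a solution has no contact in $[0,T)$, it is the only solution on $[0,T)$ with its data. On this interval it depends continuously on the data.*

Here continuity refers to locally uniform convergence of positions, velocities and $F^0$, for histories with a common $\bar v$ and a common Lipschitz constant. Uniqueness can fail at a contact; see Remark 4.2. For one class of systems we can exclude contacts.

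**Theorem 2.5 (Global Well-Posedness for Negative Bare Masses).** *Suppose that all $m_i<0$ and that $e_i/m_i\neq0$ does not depend on $i$. If there is no contact at $t=0$, there is none at any later time. Hence the global solution is unique and depends continuously on the data.*

The observed mass of a charge is $m_i+e_i^2\kappa/2$. The theorem therefore covers any number of electrons as soon as $1/\kappa$ is less than half the classical electron radius.

One might hope that for positive bare masses and $F^0=0$ the momenta are bounded. This is false, and large bare masses do not help.

**Theorem 2.6 (Runaway with Positive Bare Masses).** *Let $e,\kappa,m>0$ and $0<\eta<m$. There are masses $m',m''\in(m-\eta,m+\eta)$ and initial data for four particles, with charges $e,-e,e,-e$ and bare masses $m',m',m'',m''$, such that:*

1. *$F^0=0$, and all histories are uniform motions before some time;*
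2. *the global solution has no collisions, and is therefore unique;*
3. *$\lim_{t\to\infty}|p_i(t)|/t$ exists and is positive for every $i$.*

So the linear rate in (7) is optimal. Outside a ball, the initial field of this solution is just a sum of four boosted static fields. The charges form two rotating dipoles on a common axis, approximately a quarter period out of phase, and each dipole pushes the other in the same direction.

Three questions remain open here: whether contacts are atypical for general charges and masses, whether runaways occur for open sets of data, and whether a single charge of positive bare mass can run away.

## 3 Preliminaries

**Notation.** Constants $C$ may change from line to line. In Lemmas 3.1 and 3.3 all speeds up to time $t$ are at most some $c<1$. There $C$ depends only on $c$ and on the Lipschitz constant of $v_j$.

### 3.1 The Retarded Times

**Lemma 3.1 (Lipschitz Estimates).** *Equation (4) has a unique solution $s$. With $r=|x-q_j(t)|$,*

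$$
\max(\sqrt\sigma,\,r/2)\le t-s\le\frac{\sqrt\sigma+r}{1-c}.\tag{8}
$$

*Let tildes refer to a second trajectory, position and velocity at the same $t$ and $\sigma$, and put $d=|x-\tilde x|+\sup|q_j-\tilde q_j|$. Then $|s-\tilde s|\le Cd$, and whenever both forces are defined,*

$$
|f_j^\sigma(t,x,v)-\tilde f_j^\sigma(t,\tilde x,\tilde v)|\le C\Big(d+\frac d{t-s}+|v-\tilde v|+\sup|v_j-\tilde v_j|\Big).\tag{9}
$$

*The suprema are taken over $(-\infty,t]$.*

*Proof.* The map $s\mapsto t-\sqrt{\sigma+|x-q_j(s)|^2}$ is a contraction of $(-\infty,t]$ with constant $c$. This gives existence, uniqueness and $|s-\tilde s|\le d/(1-c)$. The triangle inequality gives (8). Since $|\tilde w|\le1$, we have $|w-\tilde w|\le Cd/(t-s)$. Finally, $f$ is smooth on the compact set $|w|\le 1$, $|v|\le1$, $|v'|\le c$. This yields (9). ∎

These constants blow up as $c\to1$, and so does the force. The next estimate has no such defect. It shows that the force is large only while the retarded time advances quickly.

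**Lemma 3.2 (Impulse Bound).** *Let the histories be continued by arbitrary $C^1$ trajectories with $|v_i|<1$. For all $i,j$, $\sigma\ge0$ and $t\ge0$,*

$$
\int_0^t|f_{ij}^\sigma|\,dt'\le\frac{8t}{\sqrt{1-\bar v}} .\tag{10}
$$

*Where $f^0_{ij}$ is undefined, it may be replaced by any vector of length at most one.*

*Proof.* Put $a=1-w\cdot v$ and $a'=1-w\cdot v'$. Then

$$
f(w,v,v')=\frac a{a'}\,(w-v')+\frac{v\cdot(w-v')}{a'}\,w .
$$

Extend $w,v,v'$ to unit vectors $W,V,V'\in\mathbb R^6$, using a different extra coordinate for each. Their mutual scalar products do not change. Hence $|W-V|^2=2a$ and $|W-V'|^2=2a'$, and

$$
|v\cdot(w-v')|=|a'+(V-W)\cdot(W-V')|\le a'+2\sqrt{aa'} .
$$

Together with $|w-v'|\le\sqrt{2a'}$ and $a\le2$, this gives $|f|\le1+4\sqrt{a/a'}$.

Let $s(t)$ solve (4) with $x=q_i(t)$. This function is non-decreasing, since $z_i$ is timelike. On the open set where $w$ is defined it is $C^1$, and differentiation of (4) gives $\dot s=a/a'$. On that set, therefore,

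$$
|f^\sigma_{ij}|\le1+4\sqrt{\dot s}.
$$

Where $s\le0$ we have $\dot s\le2/(1-\bar v)$. The integral of $\dot s$ over the times in $[0,t]$ at which $s>0$ is at most $t$, because $s$ is monotone and at most $t$. So $\int\dot s\le3t/(1-\bar v)$. The Cauchy–Schwarz inequality and $1+4\sqrt3<8$ give (10). ∎

### 3.2 The Force near a Contact

For $(x,\sigma)\ne0$ and $|V|<1$, set

$$
\varphi_\sigma(x,V):=\nabla_x\sqrt{N_V(x)^2+(1-|V|^2)\sigma}.
$$

This function is odd in $x$. By the Cauchy–Schwarz inequality for the norm $N_V$, it takes values in $K(V)$.

**Lemma 3.3 (Near Field).** *Let $x=q_i(t)-q_j(t)$, $(x,\sigma)\ne0$ and $|V|\le c$. Then*

$$
|f_{ij}^\sigma(t)-\varphi_\sigma(x,V)|\le C\big(|x|+\sqrt\sigma+|v_i(t)-V|+|v_j(t)-V|\big).
$$

*Proof.* Let $\tau=t-s$, and let $U$ be the mean of $v_j$ over $[s,t]$. Then $w=U+x/\tau$, and (4) gives

$$
\tau(1-w\cdot U)=\sqrt{N_U(x)^2+(1-|U|^2)\sigma}.
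$$

Consequently

$$
f(w,U,U)=\frac{(1-|U|^2)x+(U\cdot x)U}{\tau(1-w\cdot U)}=\varphi_\sigma(x,U).
$$

By (8), both $U$ and $v_j(s)$ lie within $C(|x|+\sqrt\sigma)$ of $v_j(t)$. The function $f$ is Lipschitz in the velocities. So is $\varphi_\sigma$, uniformly in $(x,\sigma)$, because it is homogeneous of degree zero in $(x,\sqrt\sigma)$. ∎

## 4 Proofs

### 4.1 Global Existence

For $\varepsilon>0$, an *$\varepsilon$-solution* is a solution of (5) with $g_{ij}$ replaced by $f^\varepsilon_{ij}$ at all times. A $0$-solution is a solution in the sense of Definition 2.2.

Lemma 3.2, Fubini's theorem and $|q_i(t)-q_i(0)|\le t$ show that $|p_i(t)-p_i(0)|\le P_i(t)$ for every $\varepsilon\ge0$. On bounded time intervals the speeds are thus at most some $c<1$. Then $|f|\le4/(1-c)$, so the accelerations are bounded too. These bounds do not depend on $\varepsilon$.

**Lemma 4.1 (Compactness).** *Let $\varepsilon_n\ge0$ tend to zero, and let $q^n$ be global $\varepsilon_n$-solutions whose data converge in the sense stated after Theorem 2.4. Then a subsequence converges in $C^1_{\rm loc}$ to a global solution with the limiting data.*

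*Proof.* By the bounds above we may assume that $q^n\to q$ in $C^1_{\rm loc}$, and that the front terms $g_{ij}^n$ converge weak-$*$ in $L^\infty_{\rm loc}$ to some $g_{ij}$. The tails converge by dominated convergence. Hence the limit satisfies (5). Where $q_i\ne q_j$ we have $g^n_{ij}\to f^0_{ij}$ pointwise, so $g_{ij}=f_{ij}^0$ almost everywhere on that set.

At almost every contact of $i$ and $j$ in the limit, we claim that

$$
g^n_{ij}+g^n_{ji}\to0,\qquad \operatorname{dist}\big(g^n_{ij},K(v_i)\big)\to0 .
$$

For those $n$ with $\varepsilon_n>0$ or $q_i^n\ne q_j^n$, this follows from Lemma 3.3 with $V=v_i$. For the other $n$ it follows from Definition 2.2. The first relation passes to the weak-$*$ limit. By Fatou's lemma the second gives $g_{ij}\cdot x\le N_{v_i}(x)$ at almost every contact, for all $x$ in a countable dense set. Thus $g_{ij}=-g_{ji}\in K(v_i)$. ∎

**Proof of Theorem 2.3 (Global Existence).** The bounds have already been shown. Fix $\varepsilon>0$. Let $\mathcal X$ be the set of $p\in C([0,\infty),\mathbb R^{3N})$ with the prescribed initial value and with $|p_i(t)-p_i(0)|\le P_i(t)$. It is convex and closed under locally uniform convergence.

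Each $p\in\mathcal X$ determines velocities, and hence continuations of the histories. Define $(\mathcal Sp)(t)$ as $p(0)$ plus the integral over $[0,t]$ of the regularized right-hand side of (5).

Lemma 3.2 holds for arbitrary continuations, so $\mathcal S\mathcal X\subset\mathcal X$. On a bounded interval, all elements of $\mathcal X$ have speeds at most a common $c<1$. Therefore $\mathcal S$ is continuous by dominated convergence, and $\mathcal S\mathcal X$ is locally equi-Lipschitz, hence relatively compact. The Schauder–Tychonoff theorem provides a fixed point, which is a global $\varepsilon$-solution. Now let $\varepsilon\to0$ and apply Lemma 4.1. ∎

### 4.2 Uniqueness

**Proof of Theorem 2.4 (Uniqueness up to the First Contact).** Suppose that a second solution agrees with the given one up to a time $t_0\in[0,T)$. At $t_0$ every pair has different positions or different velocities. For $t>t_0$ close to $t_0$, both solutions therefore satisfy $|q_i-q_j|\ge c_0(t-t_0)$ for $i\ne j$, with some $c_0>0$.

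Let $\delta(t)=\max_i\sup_{[t_0,t]}|v_i-\tilde v_i|$. In (9) we have $d\le2(t-t_0)\delta(t)$. By (8), the fronts differ by at most $C\delta(t)$, and the tail integrands by at most $C(1+\sigma^{-1/2})\delta(t)$. By (6),

$$
\delta(t)\le C\int_{t_0}^t\delta(r)\,dr,
$$

so $\delta$ vanishes near $t_0$. Hence the solutions agree on $[0,T)$. Continuous dependence follows from uniqueness and Lemma 4.1. ∎

**REMARK 4.2.** (1) Contacts can destroy uniqueness. Take $F^0=0$ and two identical charges $e$ of positive mass, whose histories rest at $(\pm\delta,0,0)$. By uniqueness and symmetry they move on the first axis until the first contact. For collinear motion $f^0_{ij}$ is a unit vector pointing away from the source, so the front force is repulsive and of size $e^2G(0)$. The tail forces are $O(\delta+t)$. The charges thus accelerate apart, at a rate and for a time bounded below independently of small $\delta$. By Lemma 4.1, the limit $\delta\to0$ yields a solution in which two charges resting at the origin separate. Remaining at rest is a second solution.

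(2) The proofs of Theorems 2.3 and 2.4 apply to any kernel with $\int(1+\sigma^{-1/2})|G'|\,d\sigma<\infty$. If $G(0)=0$ there is no front, and the global solution is unique for all data. An example is the sixth-order theory with the factor $(1+\kappa_1^{-2}\Box)(1+\kappa_2^{-2}\Box)$ in (1), where $\kappa_1\neq\kappa_2$. Its kernel is $(\kappa_2^2G_{\kappa_1}-\kappa_1^2G_{\kappa_2})/(\kappa_2^2-\kappa_1^2)$.

### 4.3 Absence of Contacts

**Proof of Theorem 2.5 (Global Well-Posedness for Negative Bare Masses).** Suppose that $T>0$ is the first contact. Let $I$, with $|I|\ge2$, be a maximal set of charges that share position and velocity at $T$. For $t<T$ close to $T$, and for $i,j\in I$, put

$$
V=\frac{\sum_{I}|m_i|v_i}{\sum_I|m_i|},\qquad y_i=v_i-V,\qquad y=\max_i|y_i|,\qquad r=\max_{i,j}|q_i-q_j| .
$$

The accelerations are bounded, so $y\le C(T-t)$. Every charge outside $I$ has distance at least $c_0(T-t)$ from the charges in $I$, with some $c_0>0$.

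For $i\in I$, equation (5) reads

$$
\frac{\dot p_i}{m_i}=-\frac{G(0)}{|m_i|}\sum_{j\in I\setminus\{i\}}e_ie_jf^0_{ij}+\frac{e_i}{m_i}\,\Phi(t,q_i,v_i).
$$

Here $\Phi$ collects $F^0$, all $N$ tails, and the fronts of the charges outside $I$. It is the same function for all $i\in I$. By Lemma 3.1, its values at the members of $I$ differ by $O(y+r/(T-t))$.

We have $\dot v_i=M(v_i)\dot p_i/m_i$ with the positive definite matrix $M(v)=\sqrt{1-|v|^2}\,(1-v\otimes v)$. Since $e_i/m_i$ is constant, Lemma 3.3 gives almost everywhere

$$
\dot y_i=b(t)-\frac{G(0)}{|m_i|}M(V)\sum_{j\in I\setminus\{i\}}e_ie_j\nabla N_V(q_i-q_j)+O\Big(y+\frac r{T-t}\Big),
$$

with $b$ independent of $i$. Consider

$$
\mathcal E=\frac12\sum_{i\in I}|m_i|\,y_i\cdot M(V)^{-1}y_i+G(0)\sum_{i<j\text{ in }I}e_ie_j\,N_V(q_i-q_j).
$$

All products $e_ie_j$ are positive, so $\mathcal E$ is comparable to $y^2+r$.

In $\dot{\mathcal E}$, the term with $b$ vanishes because $\sum|m_i|y_i=0$. The terms with $\nabla N_V$ cancel because $\nabla N_V$ is odd. Differentiating $V$ in $M(V)^{-1}$ and $N_V$ contributes $O(y^2+r)$. Hence

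$$
|\dot{\mathcal E}|\le C\Big(y^2+r+\frac{y\,r}{T-t}\Big)\le C\mathcal E .
$$

As $\mathcal E(T)=0$, Grönwall's inequality gives $\mathcal E=0$ shortly before $T$. This contradicts the choice of $T$. Theorem 2.4 now gives the remaining claims. ∎

### 4.4 A Self-Accelerating Pair of Dipoles

We first construct a runaway solution that is invariant under a one-parameter group. Write events as $(t,\xi,\zeta)\in\mathbb R\times\mathbb C\times\mathbb R$, and let

$$
\Lambda_s(t,\xi,\zeta)=\big(t\cosh\alpha s+\zeta\sinh\alpha s,\ e^{is}\xi,\ \zeta\cosh\alpha s+t\sinh\alpha s\big).
$$

The orbit $z(s)=\Lambda_sX$ of $X=(0,\xi,\rho)$ has

$$
\dot z(0)=(\alpha\rho,\,i\xi,\,0),\qquad \ddot z(0)=(0,\,-\xi,\,\alpha^2\rho).
$$

It is timelike if $\alpha\rho>|\xi|$, and its tangent has the constant length $n=\sqrt{\alpha^2\rho^2-|\xi|^2}$.

**Lemma 4.3 (Invariant Runaway).** *Given $e,\kappa,m,\eta$ as in Theorem 2.6, there are masses $m',m''\in(m-\eta,m+\eta)$ with the following property. In a suitable unit of length, and for some $\alpha\in(0,1)$, four distinct timelike orbits $\Lambda_sX_j$ solve (3) with $F^0=0$ for all $s\in\mathbb R$, with the charges and masses of that theorem.*

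*Proof.* The number $\lambda=2m/(e^2\kappa)$ does not depend on the units. For small $\varepsilon>0$ we choose units in which $e=1$ and $\kappa=\lambda\varepsilon$. Then $m=G(0)/\varepsilon$. Put

$$
\alpha=a\varepsilon^3,\qquad \xi_1=\varepsilon,\quad\xi_2=\varepsilon be^{i\theta},\qquad\rho_1=1/\alpha,\quad\rho_2=1/\alpha+h .
$$

For $k=1,2$, dipole $k$ consists of the charges $\pm1$ on the orbits of $(0,\pm\xi_k,\rho_k)$.

Let $h_0\in(\pi/2,\pi)$ solve $\cos h_0+h_0\sin h_0=0$, and let $a_0=2\sin h_0/h_0^2$. The parameters $(h,\theta,a,b)$ range over a small closed ball around $(h_0,-\pi/2,a_0,1)$. All estimates below are uniform on this ball as $\varepsilon\to0$.

The configuration is invariant under $\Lambda_s$, and under the rotation by $\pi$ combined with charge conjugation. It therefore suffices to satisfy (3) for the two positive charges at $s=0$.

*Step 1: The force of one orbit on another.* Let the receiver be at $(0,\xi,\rho)$ and the source at $\Lambda_{-\tau}(0,\xi',\rho')$, with tangents $\dot z$ and $\dot z'$. Put $u=\bar\xi\xi'e^{-i\tau}$. Then

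$$
\sigma=2\rho\rho'(\cosh\alpha\tau-1)-(\rho-\rho')^2-|\xi|^2-|\xi'|^2+2\operatorname{Re}u,\tag{11}
$$

$$
\langle R,\dot z\rangle=\langle R,\dot z'\rangle=\alpha\rho\rho'\sinh\alpha\tau+\operatorname{Im}u,\qquad \langle\dot z,\dot z'\rangle=\alpha^2\rho\rho'\cosh\alpha\tau-\operatorname{Re}u .
$$

The contraction of $R\wedge\dot z'/\langle R,\dot z'\rangle$ with $\dot z$ is therefore $QR-\dot z'$, where

$$
Q=\frac{\langle\dot z,\dot z'\rangle}{\langle R,\dot z'\rangle}=\alpha\coth\alpha\tau+Q_1,\qquad Q_1=-\frac{\operatorname{Re}u+\alpha\coth(\alpha\tau)\operatorname{Im}u}{\langle R,\dot z'\rangle}.
$$

Let $S=\sinh(\alpha\tau)/\alpha$. Within one dipole $\bar\xi\xi'$ is real. Between different dipoles, $\sigma\ge0$ forces $\tau\ge1$. In both cases $|\operatorname{Im}u|\le C\varepsilon^2\min(1,\tau)$. Hence $\langle R,\dot z'\rangle=S(1+O(\varepsilon^2))$ and $Q_1=O(\varepsilon^2/S)$.

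Let $\psi$ be $\bar\xi$ times the transverse component of $QR-\dot z'$, and let $\chi$ be its axial component. Then

$$
\psi=(|\xi|^2-u)Q-iu,\tag{12}
$$

$$
\chi=\chi_0(\tau)+(\rho-\rho'\cosh\alpha\tau)Q_1=\chi_0(\tau)+(\rho-\rho')Q_1+O\big(\varepsilon^2\min(1,\alpha\tau)\big),\tag{13}
$$

where

$$
\chi_0(\tau)=\frac{\rho\cosh\alpha\tau-\rho'}{S},\qquad\frac{d\chi_0}{d\tau}=\frac{\rho'-\rho}{S^2}+O(\alpha).\tag{14}
$$

The functions $\psi$ and $\chi$ are bounded in $\sigma$. So the tails converge absolutely and depend continuously on the parameters.

At a given $\sigma$, let $\tau_\pm$ be the delays of the two charges of a source dipole. Their charges are opposite, so the dipole contributes $\psi_+-\psi_-$ and $\chi_+-\chi_-$. By (11), $|\tau_+^2-\tau_-^2|\le C\varepsilon^2$.

*Step 2: The tails, divided by $G(0)$, contribute $o(\varepsilon^2)$.* In the variable $x=\kappa^2\sigma$, the measure $G'(\sigma)\,d\sigma/G(0)$ has a density that is independent of $\varepsilon$ and integrable against $1+x^{-1/2}$. By (11), $\tau_\pm=\sqrt x/\kappa+o(1)$ locally uniformly in $x>0$. In particular $\tau_\pm\to\infty$ and $\alpha\tau_\pm\to0$.

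By (14), $\chi_0(\tau_+)-\chi_0(\tau_-)$ is $O(\alpha\varepsilon)$ for the receiver's own dipole, and $O(\varepsilon^2(\alpha+\tau_+^{-2}))$ for the other dipole. By (13), $\varepsilon^{-2}(\chi_+-\chi_-)$ is thus uniformly bounded and tends to zero for fixed $x$. Dominated convergence applies.

By (12), $\psi=-iu+O(\varepsilon^2(\tau^{-1}+\alpha))$, and by (11), $\tau^{-1}\le C(\kappa x^{-1/2}+\alpha)$. The error term therefore integrates to $O(\varepsilon^3)$. The integral of $u$ is $o(\varepsilon^2)$ by the Riemann–Lebesgue lemma.

*Step 3: The fronts.* For the receiver's partner we have $\xi'=-\xi$ and $\rho'=\rho$. The equation $\sigma=0$ gives $\tau=2|\xi|(1+O(\varepsilon^2))$, and $Q=(1+O(\varepsilon^2))/\tau$. Hence

$$
\operatorname{Re}\psi=|\xi|+O(\varepsilon^3),\qquad\operatorname{Im}\psi=|\xi|^2(\cos\tau-Q\sin\tau)=O(\varepsilon^4),\qquad\chi=O(\varepsilon^4).
$$

These terms enter with the charge product $-1$.

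For the other dipole, let $\xi'$ belong to its positive charge, and put $u_0=\bar\xi\xi'e^{-ih}$. From (11) we obtain $\tau_\pm=h+O(\varepsilon^2)$ and

$$
\tau_+-\tau_-=-\frac{2\operatorname{Re}u_0}h+O(\varepsilon^4),\qquad Q_{1,\pm}=\mp\Big(\frac{\operatorname{Re}u_0}h+\frac{\operatorname{Im}u_0}{h^2}\Big)+O(\varepsilon^4).
$$

Define $D(h):=-2(h^{-1}+i)e^{-ih}$. Up to $O(\varepsilon^4)$, equations (12)–(14) give

$$
\psi_+-\psi_-=\bar\xi\xi'D(h),
$$

$$
\chi_+-\chi_-=2(\rho-\rho')\Big(\frac{\operatorname{Re}u_0}{h^3}-\frac{\operatorname{Re}u_0}{h}-\frac{\operatorname{Im}u_0}{h^2}\Big)=\frac{\rho-\rho'}h\operatorname{Re}\big(\bar\xi\xi'D'(h)\big).
$$

*Step 4: The equations of motion.* Let $G(0)\Psi_k$ and $G(0)\Xi_k$ be the totals of the $\psi$ and $\chi$ terms acting on the positive charge of dipole $k$. If its mass is $m_k$, equation (3) is equivalent to

$$
-m_k|\xi_k|^2=n_kG(0)\Psi_k,\qquad m_k\alpha^2\rho_k=n_kG(0)\Xi_k .
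$$

The time component follows, since both sides of (3) are orthogonal to $\dot z$.

We use the real part of the first equation to define $m_k$. Since $\operatorname{Re}\Psi_k=-|\xi_k|+O(\varepsilon^2)$, this gives

$$
m_1=m(1+o(1)),\qquad m_2=\frac mb(1+o(1)).\tag{15}
$$

The remaining equations are $\operatorname{Im}\Psi_k=0$ and $\Xi_k=-\alpha^2\rho_k\operatorname{Re}\Psi_k/|\xi_k|^2$. After division by $\varepsilon^2$ they converge uniformly to

$$
b\operatorname{Im}\big(e^{\pm i\theta}D(h)\big)=0,\qquad-b\operatorname{Re}\big(e^{i\theta}D'(h)\big)-a=0,\qquad b\operatorname{Re}\big(e^{-i\theta}D'(h)\big)-\frac ab=0.\tag{16}
$$

The first two equations are equivalent to $\sin\theta\operatorname{Re}D=0$ and $\cos\theta\operatorname{Im}D=0$. At $h_0$ we have

$$
\operatorname{Re}D=0,\qquad\operatorname{Im}D=2(h_0+h_0^{-1})\sin h_0,\qquad\operatorname{Re}D'=2h_0\sin h_0,\qquad\operatorname{Im}D'=-a_0 .
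$$

So $(h_0,-\pi/2,a_0,1)$ solves (16). The Jacobian there is block triangular. The block of the first two equations in $(h,\theta)$ is invertible because $\operatorname{Re}D'$ and $\operatorname{Im}D$ do not vanish. The block of the last two in $(a,b)$ is $\begin{pmatrix}-1&a_0\\-1&2a_0\end{pmatrix}$, which is invertible too.

By stability of the Brouwer degree, the exact equations have a solution for small $\varepsilon$, and it tends to $(h_0,-\pi/2,a_0,1)$. By (15) we may take $m'=m_1$ and $m''=m_2$. ∎

### 4.5 Runaway from an Inertial Past

The solution of Lemma 4.3 approaches the speed of light also in the past. We now replace its remote past by uniform motion, and correct the resulting error by adjusting a bounded part of the history.

**Proof of Theorem 2.6 (Runaway with Positive Bare Masses).** Fix the solution of Lemma 4.3. Constants may now depend on it. We seek world lines

$$
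z_j(s)=\Lambda_s\big(X_j+y_j(s)\big),
$$

where the $y_j$ have no time component and $\|y\|:=\|y\|_{W^{2,\infty}(\mathbb R)}$ is small. Such world lines are timelike and disjoint, and $t$ has the same sign as $s$.

*Step 1: The equation for $y$.* Apply $\Lambda_{-s}$ to (3) at the parameter $s$. The receiver is then at $x=X_i+y_i(s)$. The source is at $\Lambda_{-\tau}x'$ with tangent $\dot z'=\Lambda_{-\tau}k'$, where

$$
x'=X_j+y_j(s-\tau),\qquad k'=\Gamma x'+\dot y_j(s-\tau),
$$

and $\Gamma$ is the generator of $\Lambda_s$. The spatial part of the receiver's unit tangent is a locally invertible function of $\dot y_i$. So we may solve for $\ddot y$, and obtain an autonomous delay equation

$$
\ddot y=\mathcal N(y),\qquad\mathcal N(0)=0 .
$$

To control large delays, note that

$$
R\wedge\dot z'=x\wedge\Lambda_{-\tau}k'-\Lambda_{-\tau}(x'\wedge k'),\qquad\langle R,\dot z'\rangle=\langle x,\Lambda_{-\tau}k'\rangle-\langle x',k'\rangle .
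$$

The map $\Lambda_{-\tau}$ has norm $O(e^{\alpha\tau})$ on both vectors and bivectors. For large $\tau$, the quantities $\langle R,\dot z'\rangle$, $\sigma$ and $d\sigma/d\tau$ are all comparable to $e^{\alpha\tau}$. Hence the force integrand, as a function of $(\tau,x,\dot y_i,x',k')$, is bounded for large $\tau$ together with its first and second derivatives.

Let $\tau_\sigma$ be the unperturbed delay for the pair $(i,j)$ at a given $\sigma$. Let $Y$ be the supremum of $|y|+|\dot y|$ over $[s-\tau_\sigma-1,s]$. The perturbed delay is $\tau_\sigma+O(Y)$, and the integrand changes by at most $C(1+\sigma^{-1/2})Y$. For large delays this follows from the preceding paragraph and (11). For bounded delays it follows as in Lemma 3.1. The singular factor arises only in the self-force, since distinct charges stay separated in these coordinates. In particular it is absent for the fronts.

By Taylor's formula, the change of the integrand is a linear expression in the values of $y$ and $\dot y$ at $s$ and $s-\tau_\sigma$, plus a remainder of size at most $C_\sigma\|y\|Y$. Here we use $|\dot y(s-\tau)-\dot y(s-\tau_\sigma)|\le C\|y\|Y$. The coefficients of the linear expression are $O(1+\sigma^{-1/2})$, and bounded for the fronts. The linear part of $\mathcal N$ therefore has the form

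$$
(\mathcal Ly)(s)=\int_{[0,\infty)}d\nu_0(\tau)\,y(s-\tau)+\int_{[0,\infty)}d\nu_1(\tau)\,\dot y(s-\tau)
$$

with matrix-valued measures $\nu_0,\nu_1$. Put $\nu=|\nu_0|+|\nu_1|$. Since $e^{\alpha\tau_\sigma}\le C(1+\sigma)$, estimate (6) gives $\int e^{\beta\tau}d\nu<\infty$ for $0\le\beta<\alpha/4$.

For such $\beta$, suppose that $|y|+|\dot y|\le Ae^{-\beta s}$ on $\mathbb R$. Dominated convergence in $\sigma$ then gives

$$
|\mathcal N(y)-\mathcal Ly|(s)\le\omega(\|y\|)\,Ae^{-\beta s},\qquad\text{where }\ \omega(r)\to0\ \text{ as }r\to0.\tag{17}
$$

*Step 2: Straightening the past.* Suppose that $y=0$ on $(-\infty,-s_1]$, and let $s_2>s_1$ be large. For $s<-s_2$, replace each world line by its tangent line at $-s_2$. This produces histories as in Definition 2.1.

At parameters $s\ge0$, only the values $\sigma\ge C^{-1}e^{\alpha(s+s_2)}$ are affected. Along a tangent line $R\wedge\dot z'$ is constant, and $\langle R,\dot z'\rangle$ increases towards the past. The integrand thus remains bounded. By (6), the equation of motion for $s\ge0$ becomes

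$$
\ddot y=\mathcal N(y)+\mathcal R(y),\qquad|\mathcal R(y)(s)|\le Ce^{-\alpha(s+s_2)/4}.\tag{18}
$$

*Step 3: A Green's function.* The matrix

$$
\Delta(z)=z^2-\int e^{-z\tau}(d\nu_0+z\,d\nu_1)
$$

is holomorphic for $\operatorname{Re}z>-\alpha/4$. On $\operatorname{Re}z\ge-\alpha/8$ it equals $z^2+O(1+|z|)$, so its determinant has finitely many zeros there. Choose $\beta\in(0,\alpha/8)$ such that none lies on $\operatorname{Re}z=-\beta$, and set

$$
H(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=-\beta}e^{zs}\Delta(z)^{-1}dz .
$$

In a strip around this line, $\Delta(z)^{-1}-(z+1)^{-2}=O(|z|^{-3})$. Shifting the contour to either side shows that $|H|+|\dot H|\le Ce^{-\beta s-\beta'|s|}$ for some $\beta'>0$. Moreover, $H$ is a fundamental solution of $d^2/ds^2-\mathcal L$.

*Step 4: The fixed point.* Let $\mathcal B$ be the set of measurable $g$ on $[0,\infty)$ with $|g|\le\delta e^{-\beta s}$, extended by zero to $s<0$. It is convex, and compact and metrizable in the weak-$*$ topology. For $g\in\mathcal B$ put

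$$
\hat y=H*g,\qquad y(s)=\vartheta(s+s_1)\,\hat y(s),
$$

where $s_1>1$ and $\vartheta$ is a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $\hat y''=\mathcal L\hat y+g$. The functions $\hat y$ and $y$, and their first two derivatives, are bounded by $C\delta e^{-\beta s}$, with $C$ independent of $s_1$ and $\delta$. In particular $\|y\|\le C\delta e^{\beta s_1}$.

For $s\ge0$ define

$$
\mathcal Tg=\mathcal L(y-\hat y)+\big(\mathcal N(y)-\mathcal Ly\big)+\mathcal R(y).
$$

We make each of the three terms at most $\frac13\delta e^{-\beta s}$, choosing the constants in this order:

1. The first term is bounded by $C\delta e^{-\beta s}\int_{\tau\ge s_1-1}e^{\beta\tau}d\nu$, so we choose $s_1$ large.
2. For the second we use (17) and choose $\delta$ small.
3. For the third we use (18) and choose $s_2$ large.

Thus $\mathcal T\mathcal B\subset\mathcal B$. Weak-$*$ convergence of $g$ implies convergence of $\hat y$ and $y$ in $C^1_{\rm loc}$. By dominated convergence, $\mathcal Tg$ then converges pointwise, hence weak-$*$. The Schauder–Tychonoff theorem provides a fixed point, and the corresponding $y$ solves (18) for $s\ge0$.

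We have obtained a global solution without collisions, with $F^0=0$ and with an inertial remote past. It is unique by Theorem 2.4. As $s\to\infty$, both $y$ and $\dot y$ tend to zero. Writing $X_j=(0,\xi_j,\rho_j)$, we therefore have

$$
t=(\rho_j+o(1))\sinh\alpha s,\qquad\frac1{\sqrt{1-|v_j|^2}}=\frac{\alpha\rho_j+o(1)}{n_j}\cosh\alpha s .
$$

It follows that $|p_j(t)|/t\to m_j\alpha/n_j>0$. ∎
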